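\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\k{\Bbbk}
\def\1{\mathbf{1}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\epsilon}
\def\id{\mathrm{id}}
\def\coev{\mathrm{coev}}
\def\K{\mathcal{K}}
\def\HH{\mathcal{H}}
\def\M{\mathcal{M}}
\def\p{\mathfrak{p}}
\def\ux{\underline{x}}
\def\uy{\underline{y}}
\def\uz{\underline{z}}
\def\uu{\underline{u}}
\def\uw{\underline{w}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\setcounter{tocdepth}{1}

\title{Rigidity of the Hecke category}
\author{Claude}
\date{Autonomous unpublished manuscript}

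\begin{abstract}
We show that objects of a monoidal category which satisfy the Hecke algebra relations up to isomorphism carry, under mild conditions, all the morphisms and relations of the Hecke category. It follows that Soergel's categorification theorem characterizes the Hecke category, for every Coxeter system. As an application we determine which Hecke algebras with unequal parameters have a categorification of this kind, and in which characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hecke algebra $H$ of a Coxeter system $(W,S)$ is generated by elements $b_s$, $s \in S$. To categorify it one looks for a graded monoidal category with objects $B_s$ which satisfy the same relations up to isomorphism. For example,
\begin{align}
\label{EQ:intro1} B_s B_s &\cong B_s \la 1 \ra \oplus B_s \la -1 \ra, \\
\label{EQ:intro2} B_s B_t B_s \oplus B_t &\cong B_t B_s B_t \oplus B_s \quad \text{ if } m_{st}=3.
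\end{align}
Soergel \cite{S} found such a category among bimodules over a polynomial ring $R$. His categorification theorem says that its Grothendieck ring is $H$, and that its morphism spaces are free $R$-modules whose graded ranks are given by the standard trace on $H$.

The morphisms in this category are by now well understood. Libedinsky \cite{Li} constructed bases for them, and Elias--Khovanov \cite{EK} and Elias--Williamson \cite{EW2} described them by generators and relations. Abe \cite{A1,A2} gave a bimodule model which works in any characteristic. The result, known as the Hecke category, depends on the choice of a realization of $W$.

It is natural to ask whether $H$ has any other categorifications. Isomorphisms such as (\ref{EQ:intro1}) and (\ref{EQ:intro2}) say nothing obvious about how morphisms compose, and as far as we know no uniqueness theorem has been available. Each new appearance of the Hecke category has been identified by a separate argument (see for instance \cite{RW,BR,Ci}).

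For Hecke algebras with unequal parameters \cite{Lu} even existence is a problem. Certain parameters can be reached by folding, if one uses weighted Grothendieck groups \cite{E}. Recently Antor and Elias \cite{AE} classified the gradings on the Hecke category. In special characteristic they found an exotic grading which categorifies many Hecke algebras with unequal parameters. This leaves open whether the special characteristic is needed, since some quite different category might do better.

In this paper we answer both questions, for categories whose morphism spaces are torsion free over a normal domain. The strategy is taken from Cautis \cite{C}, who showed that a naive categorical action of a Kac--Moody algebra carries an action of the quiver Hecke algebras, modulo certain negligible maps. His idea is that adjunction and the naive isomorphisms force certain spaces of morphisms to be one-dimensional. These spaces supply the generators, and a relation which lives in one of them holds as soon as both sides are nonzero and suitably scaled. In our setting there is no highest weight from which to begin an induction. Its role is played by the longest elements of finite parabolic subgroups.

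\subsection{Main results}

We allow arbitrary Coxeter systems and arbitrary positive parameters. In section \ref{sec:naive} we define a \emph{naive categorification} of $H$. This is a category $\K$ generated by self-dual objects $B_s$ which satisfy the Hecke relations up to isomorphism, subject to a few conditions on $R = \End^\bullet(\1)$ and on ungraded ranks. No morphisms are part of the data.

\begin{Theorem}\label{THM:intro1}
A naive categorification $\K$ determines a realization of $W$ on $R$ and a faithful monoidal functor to $\K$ from the Hecke category of this realization.
\end{Theorem}

\begin{Theorem}\label{THM:intro2}
This functor is an equivalence in each of the following cases.
\begin{enumerate}
\item $\K$ satisfies Soergel's Hom formula.
\item The parameters are equal, the base field is infinite of characteristic not $2$, and $R$ is the symmetric algebra of a reflection faithful representation.
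\end{enumerate}
\end{Theorem}

The first case is a converse to Soergel's categorification theorem. In the second case the Hom formula is a conclusion, and $\K$ is the category of Soergel bimodules. Precise statements are in section \ref{sec:statements}.

\begin{Remark}
We never use a presentation of the Hecke category. So there is no need to exclude parabolic subgroups of type $H_3$, for which the last relation in \cite{EW2} was not given explicitly. We do use that $R$ is a domain. Categories with a finite dimensional $R$, such as the coinvariant algebra, are not covered.
\end{Remark}

\subsection{Applications}

We give two applications in section \ref{sec:applications}. The first is that, for a Weyl group in characteristic zero, the Kazhdan--Lusztig basis is forced by the naive relations. The second is the following classification. Here $L(s)$ is the parameter attached to $s$.

\begin{Theorem}\label{THM:intro3}
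Let $\k$ be algebraically closed of characteristic $p \ge 0$. Then $H$ has a naive categorification over $\k$ if and only if, whenever $L(s) \ne L(t)$, either $m_{st} \in \{2,\infty\}$, or $p>0$ and $m_{st} = 2p^r$ for some $r \ge 1$.
\end{Theorem}

Thus unequal parameters require $p=2$ in types $B_n$ and $F_4$, require $p=3$ in type $G_2$, and cannot be categorified in any characteristic in type $I_2(12)$. The existence half of the theorem uses the exotic grading of \cite{AE}. The new content is that nothing else is possible.

\section{Naive categorifications}

\subsection{Notation}

Fix a field $\k$ and a Coxeter system $(W,S)$ with $S$ finite. Fix $L: S \to \Z_{>0}$ with $L(s)=L(t)$ whenever $m_{st}$ is odd. The Hecke algebra $H$ is the $\Z[v^{\pm 1}]$-algebra generated by elements $H_s$, subject to the braid relations and $(H_s - v^{-L(s)})(H_s + v^{L(s)})=0$. It has the standard basis $\{H_w\}$, and the trace $\tau$ takes the coefficient of $H_1$. We put $b_s = H_s + v^{L(s)}$.

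For a word $\ux = (s_1, \dots, s_n)$ write $b_{\ux} = b_{s_1} \cdots b_{s_n}$ and $L(\ux) = \sum_i L(s_i)$. For $e \in \{0,1\}^n$ let $\ux(e)$ be the corresponding subword and $\ux^e \in W$ its product. A subset $J \subset S$ is \emph{finitary} if it generates a finite group $W_J$, whose longest element we denote $w_J$.

A graded monoidal category is an additive, $\k$-linear, idempotent complete monoidal category with a shift $\la 1 \ra$ which commutes with the tensor product (without signs). We write $XY$ for $X \otimes Y$, $\Hom^d(X,Y)$ for $\Hom(X,Y\la d \ra)$, and $\Hom^\bullet = \bigoplus_d \Hom^d$. On the split Grothendieck ring $K_0$ the variable $v$ acts by $\la 1 \ra$. For $P = \sum_i P_i v^i \in \N[v^{\pm 1}]$ we write $\oplus_P X$ for $\bigoplus_i X\la i \ra^{\oplus P_i}$.

The commutative ring $R = \End^\bullet(\1)$ acts on each $\Hom^\bullet(X,Y)$ by tensoring on the left or on the right. We use the left action unless we say otherwise. The two agree if $X$ or $Y$ is $\1$. If $R$ is a domain we write $Q$ for its fraction field, and the \emph{rank} of an $R$-module is its dimension after tensoring with $Q$.

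\subsection{Definition of a naive categorification}\label{sec:naive}

A naive categorification of $H$ is a graded monoidal category $\K$ with objects $B_s$, $s \in S$, which generate $\K$ under tensor products, shifts, sums and summands. We write $B_{\ux} = B_{s_1} \cdots B_{s_n}$ and require the following.
\begin{enumerate}
\item \label{co:fin} Each $\Hom^d(X,Y)$ is finite dimensional, and is zero for $d \ll 0$. The ring $R$ is a normal noetherian domain with $R^0 = \k$, and each $\Hom^\bullet(X,Y)$ is torsion free.
\item \label{co:dual} Each $B_s$ is indecomposable and is its own dual, with evaluation and coevaluation of degree zero.
\item \label{co:nondeg} For each $s$ some composition $\1 \to B_s \to \1$ (of maps of any degrees) is nonzero.
\item \label{co:hecke} There is a $\Z[v^{\pm 1}]$-algebra homomorphism $H \to K_0(\K)$ with $b_s \mapsto [B_s]$.
\item \label{co:rank} If $J$ is finitary with $|J| \le 3$ and $\ux$ is a word in $J$, then the rank of $\Hom^\bullet(\1,B_{\ux})$ is the number of $e$ with $\ux^e = 1$.
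\end{enumerate}
Some comments on these conditions.
\begin{itemize}
\item By (\ref{co:fin}) the category $\K$ is Krull--Schmidt and $R$ is non-negatively graded. So (\ref{co:hecke}) amounts to isomorphisms such as (\ref{EQ:intro1}) and (\ref{EQ:intro2}).
\item By (\ref{co:dual}) all objects have duals. It follows that $\Hom^\bullet(X,Y)$ is also torsion free for the right action.
\item Condition (\ref{co:rank}) prevents $W$ from collapsing. For instance, Soergel bimodules of type $A_2$ satisfy all the other conditions for type $G_2$. If the groups $W_J$ act faithfully on $R$ then (\ref{co:rank}) only needs to be checked for words of length one (Remark \ref{REM:faithful}).
\end{itemize}

\subsection{The Hecke category}\label{sec:hecke}

Let $R$ be a non-negatively graded domain with $R^0=\k$. A \emph{realization} on $R$ consists of an action of $W$ by graded $\k$-algebra automorphisms and nonzero elements $\alpha_s \in R^{2L(s)}$ such that:
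\begin{itemize}
\item $s(\alpha_s) = -\alpha_s$, and $\partial_s(f) := (f - s(f))/\alpha_s$ lies in $R$ for all $f \in R$;
\item the elements $D_s = \alpha_s^{-1}(1-s)$ of the skew group ring $Q \rtimes W$ satisfy the braid relations up to factors in $\k^\times$.
\end{itemize}
For a word $\ux$ put
\begin{equation}\label{EQ:gamma}
\gamma_{\ux}(e) = \prod_{i=1}^n s_1^{e_1} \cdots s_i^{e_i}(\alpha_{s_i}), \quad \text{ so that } \quad D_{\ux} := D_{s_1} \cdots D_{s_n} = \sum_e \gamma_{\ux}(e)^{-1} \, \ux^e.
\end{equation}

Let $\M$ be the following monoidal category. Its objects are words. A morphism $\ux \to \uy$ is a matrix $(f_{e',e})$ over $Q$ with $f_{e',e}=0$ unless $\ux^e = \uy^{e'}$. Composition is matrix multiplication. If $f$ has source $\ux$ then $f \otimes g$ has entries $f_{e',e} \cdot \ux^e(g_{d',d})$. A morphism $\ux \to \uy$ whose entries are homogeneous of degree $d$ is given the degree $d + L(\uy) - L(\ux)$.

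Suppose $m_{st} < \infty$, and let $\uu, \uu'$ be the reduced words for $w_{\{s,t\}}$ beginning with $s$ and $t$ respectively. Write $D_{\uu'} = \sum_w d_w w$. This element is fixed by left multiplication by $s$ and by $t$. So $d_w = w(d_1)$ for $w \in W_{\{s,t\}}$, and these coefficients are nonzero because the top one is. Consider the following morphisms of $\M$.
\begin{framed}
\begin{itemize}
\item $\eta_s: \emptyset \to (s)$ and $\eps_s: (s) \to \emptyset$, with entries $1$ and $\alpha_s$ respectively at $e=0$.
\item $\mu_s: (s,s) \to (s)$, with all permitted entries equal to $1$.
\item $\coev_s: \emptyset \to (s,s)$, with entries $\alpha_s^{-1}$ at $(0,0)$ and $-\alpha_s^{-1}$ at $(1,1)$.
\item $\beta_{st}: \uu \to \uu'$, with entry $(d_w \gamma_{\uu'}(e'))^{-1}$ whenever $\uu^e = \uu'^{e'} = w$.
\end{itemize}
\end{framed}
Their degrees are $L(s)$, $L(s)$, $-L(s)$, $0$ and $0$. Together with $R \subset \End(\emptyset)$ they generate a $\k$-linear monoidal subcategory of $\M$ with graded morphism spaces. The \emph{Hecke category} $\HH(R)$ is obtained from it by adding shifts, sums and summands. We write $B_{\ux}$ for the word $\ux$ viewed in $\HH(R)$. It does not change if the $\alpha_s$ are rescaled.

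Up to a change of basis these matrices are the localization formulas of \cite{EW2,EW3}. In section \ref{sec:bimodules} we check that for polynomial rings $R$ we recover the usual Hecke category.

\subsection{Statements}\label{sec:statements}

\begin{Theorem}\label{THM:main}
A naive categorification $\K$ determines a realization on $R = \End^\bullet(\1)$ and a faithful graded monoidal functor $\Phi: \HH(R) \to \K$. This functor takes $B_s$ to $B_s$ and is the identity on $R$.
\end{Theorem}

We say that $\K$ satisfies the \emph{Hom formula} if each $\Hom^\bullet(B_{\ux},\1)$ is a free graded $R$-module of graded rank $\tau(b_{\ux})$.

\begin{Theorem}\label{THM:unique}
Let $\K$ be a graded monoidal category generated by self-dual objects $B_s$ which satisfy (\ref{co:hecke}) and the Hom formula. Suppose $R$ is a non-negatively graded normal noetherian domain with $R^0=\k$. If $\k$ has characteristic $2$ assume also (\ref{co:nondeg}). Then $\K$ is a naive categorification and $\Phi$ is an equivalence.
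\end{Theorem}

A representation of $W$ is \emph{reflection faithful} if it is faithful and the elements which fix a hyperplane are exactly the reflections.

\begin{Theorem}\label{THM:soergel}
Suppose $L=1$ and $\k$ is infinite of characteristic not $2$. Let $\K$ be a naive categorification with $R = \Sym(V)$, where $V=R^2$ is reflection faithful. Then $\Phi$ is an equivalence and $\K$ is equivalent to the category of Soergel bimodules over $R$.
\end{Theorem}

\subsection{Outline of proof}

The calculations of morphism spaces use nothing from the body of the paper, so we have collected them in the appendix. The rest of the argument has six steps.
\begin{itemize}
\item Step \#1. Describe $\End^\bullet(B_s)$. This gives $\alpha_s$ and the action of $s$ on $R$.
\item Step \#2. Extend scalars to $Q$ and obtain invertible objects $Q_w$.
\item Step \#3. For each finitary $J$ with $|J| \le 3$ construct a Frobenius algebra $A_J$, together with algebra maps $A_I \to A_J$ for $I \subset J$.
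\item Step \#4. Use these algebras to choose coherent isomorphisms between products of the $Q_s$.
\item Step \#5. Construct the morphisms $\beta_{st}$ and the functor $\Phi$.
\item Step \#6. Show that the Hom formula forces $\Phi$ to be full.
\end{itemize}
The algebras $A_J$ are abstract versions of the cubes of Frobenius extensions in \cite{ESW}. In Steps \#1 to \#5 we fix a naive categorification $\K$.

\section{Step \#1 -- The structure of $\End^\bullet(B_s)$}\label{sec:1}

Fix $s \in S$ and write $B=B_s$ and $\ell = L(s)$. By (\ref{co:hecke}) we have $BB \cong B\la \ell \ra \oplus B \la -\ell \ra$. By (\ref{co:rank}) the module $\Hom^\bullet(\1,B)$ has rank one. So $\End^\bullet(B) \cong \Hom^\bullet(\1,BB)$ has rank two.

By (\ref{co:nondeg}) there are $\phi: \1 \to B$ and $\psi: B \to \1$ with $a := \psi\phi \ne 0$. Then $a^{-1}\phi\psi$ is a nonzero idempotent in $Q \otimes_R \End^\bullet(B)$. It is not the identity, since $\End^\bullet(\1)$ has rank one. Hence $Q \otimes_R \End^\bullet(B) \cong Q \times Q$.

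Lemmas \ref{LEM:positive} and \ref{LEM:algebra} now make $A_s := B\la \ell \ra$ into a Frobenius algebra, with unit $\eta_s$, product $\mu_s$ and trace $\eps_s$. We write $\coev_s: \1 \to A_sA_s$ for the coevaluation of the pairing $\eps_s\mu_s$.

\begin{framed}
\noindent Definition: $\alpha_s := \eps_s \eta_s \in R^{2\ell}$ and $\xi_s := \eta_s \eps_s \in \End^{2\ell}(B)$.
\end{framed}

Over $Q$ the maps $\eta_s$ and $\eps_s$ are nonzero multiples of $\phi$ and $\psi$. So $\alpha_s \ne 0$, and $\xi_s/\alpha_s$ is the idempotent above. By Lemma \ref{LEM:algebra}(4) the module $\Hom^\bullet(\1,B)$ is free on $\eta_s$.

\begin{Proposition}\label{PROP:forcing}
There are a graded automorphism $s$ of $R$ and a map $\partial_s: R \to R$ such that
$$\id_B \otimes f = s(f) \cdot \id_B + \partial_s(f) \cdot \xi_s \quad \text{ and } \quad f = s(f) + \alpha_s \partial_s(f).$$
\end{Proposition}
\begin{proof}
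By adjunction $\End^\bullet(B)$ is a free left $R$-module with generators in degrees $0$ and $2\ell$. Since $\xi_s \notin R \cdot \id_B$, the elements $\id_B$ and $\xi_s$ form a basis. Our hypotheses are symmetric between left and right, so they also form a basis for the right action. The two actions agree on $\xi_s$, because it factors through $\1$.

Thus each action gives a graded ring isomorphism $R \to \End^\bullet(B)/R\xi_s$. Comparing them gives $s$ and the first equation. Composing with $\eta_s$ gives the second.
\end{proof}

\section{Step \#2 -- Localization}\label{sec:2}

Let $\K_Q$ be the idempotent completion of the ungraded category with the objects of $\K$ and morphism spaces $Q \otimes_R \Hom^\bullet(X,Y)$. By torsion freeness each $\Hom^\bullet(X,Y)$ embeds in the corresponding space for $\K_Q$. In $\K_Q$ we have
$$A_s = \1 \oplus Q_s,$$
where $\1$ is included by $\eta_s$ and $Q_s$ is the kernel of $\eps_s$. By Step \#1, $\End(Q_s)=Q$ and there are no nonzero maps between $\1$ and $Q_s$.

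For $f \in R$ the map $\id \otimes f$ acts on the two summands by $f$ and $s(f)$. So it is invertible if $f \ne 0$. It follows that $B_s \otimes -$ extends to $\K_Q$, and hence that $\K_Q$ is monoidal.

For a word $\ux$ let $Q_{\ux} = Q_{s_1} \cdots Q_{s_n}$ and $A_{\ux} = A_{s_1} \cdots A_{s_n}$. Then $A_{\ux} = \bigoplus_e Q_{\ux(e)}$.

\begin{Lemma}\label{LEM:Qw}
The object $Q_{\ux}$ is invertible, and up to isomorphism it depends only on the product $w \in W$ of $\ux$. We denote it $Q_w$. The automorphisms $s$ define an action of $W$ on $R$. If $J$ is finitary with $|J| \le 3$ then $\Hom(Q_x,Q_y)=0$ for distinct $x,y \in W_J$.
\end{Lemma}
\begin{proof}
From $A_sA_s \cong A_s^{\oplus 2}$ we get $Q_sQ_s \cong \1$. So each $Q_{\ux}$ is invertible, with endomorphism ring $Q$. In particular, direct sums of such objects decompose uniquely.

By (\ref{co:hecke}), and since $\K$ is Krull--Schmidt, the braid relation for $H_s = b_s - v^{L(s)}$ and $H_t = b_t - v^{L(t)}$ gives an isomorphism between two sums of shifts of objects $B_{\ux}$. Decomposing both sides in $\K_Q$ and cancelling gives $Q_sQ_t \cdots \cong Q_tQ_s\cdots$, with $m_{st}$ factors on each side. This proves the first claim. The second follows because $\id_{Q_{\ux}} \otimes f = s_1 \cdots s_n(f) \cdot \id_{Q_{\ux}}$.

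Finally, the rank of $\Hom^\bullet(\1,B_{\ux})$ is $\sum_e \dim \Hom(\1,Q_{\ux^e})$. So (\ref{co:rank}) says that $\Hom(\1,Q_w)=0$ for $1 \ne w \in W_J$. The last claim follows by invertibility.
\end{proof}

\begin{Remark}\label{REM:faithful}
Apart from its last claim, the lemma uses (\ref{co:rank}) only for words of length one. A map $\phi: \1 \to Q_w$ satisfies $f\phi = \phi \otimes f = w(f)\phi$ for all $f \in R$. So it vanishes whenever $w$ acts nontrivially on $R$.
\end{Remark}

\section{Step \#3 -- The algebras $A_J$}\label{sec:3}

Let $J$ be a nonempty finitary subset with $|J| \le 3$, and let $\uw$ be a reduced word for $w_J$. The object $Q_{w_J}$ occurs exactly once in the localization of $B_{\uw}$.

\begin{framed}
\noindent Definition: $T_J$ is the indecomposable summand of $B_{\uw}$ in $\K$ whose localization contains $Q_{w_J}$.
\end{framed}

\begin{Proposition}\label{PROP:TJ}
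Up to isomorphism $T_J$ does not depend on $\uw$. It has the following properties.
\begin{enumerate}
\item It is self-dual.
\item $B_s T_J \cong T_J \la L(s) \ra \oplus T_J \la -L(s) \ra$ for $s \in J$.
\item $T_J \cong \bigoplus_{w \in W_J} Q_w$ in $\K_Q$.
\item $\End^0(T_J)=\k$ and $\End^d(T_J)=0$ for $d<0$.
\end{enumerate}
\end{Proposition}
\begin{proof}
If $\uw'$ is another reduced word then $b_{\uw} - b_{\uw'}$ is a combination of elements $b_{\uy}$, where the $\uy$ are shorter words in $J$. The objects $B_{\uy}$ do not contain $Q_{w_J}$, so independence follows from Krull--Schmidt. The dual of $B_{\uw}$ is given by the reversed word, which is also a reduced word for $w_J$. This proves (1).

For (2) choose $\uw$ to begin with $s$, and put $\ell=L(s)$. By Lemma \ref{LEM:algebra}(3) both $T_J\la \ell \ra$ and $T_J \la -\ell \ra$ are summands of $B_sT_J$. They are not isomorphic, since $\End^\bullet(T_J)$ is bounded below. So $B_sT_J \cong T_J\la \ell \ra \oplus T_J \la -\ell \ra \oplus Z$ for some $Z$. In $\K_Q$ the object $B_sT_J$ has twice as many indecomposable summands as $T_J$. Hence $Z$ vanishes in $\K_Q$, and $Z=0$ by torsion freeness.

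By (2) we have $Q_s T_J \cong T_J$ in $\K_Q$ for all $s \in J$. So all $Q_w$ with $w \in W_J$ occur with the same multiplicity, which must be one. This proves (3). Now (4) follows from Lemmas \ref{LEM:Qw} and \ref{LEM:positive}.
\end{proof}

By (2), for $I \subset J$ the object $T_IT_J$ is a nonzero sum of shifts of $T_J$. The largest shift $M_J$ occurring in $T_JT_J$ is at most $L(\uw)$, because $T_JT_J$ is a summand of $B_{\uw}T_J$. So Lemmas \ref{LEM:algebra} and \ref{LEM:maps} give the following.

\begin{framed}
\noindent The object $A_J := T_J \la M_J \ra$ is a Frobenius algebra, with unit $\eta_J$, product $\mu_J$ and trace $\eps_J$. For $I \subset J$ there is a unique degree zero map $A_I \to A_J$ preserving units, and it is an algebra homomorphism.
\end{framed}

By uniqueness these maps are compatible with composition. For $J = \{s\}$ we have the algebra $A_s$ from Step \#1. For a word $\ux$ in $J$ we write $\mu_{\ux}: A_{\ux} \to A_J$ for the iterated product.

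In $\K_Q$ the nonzero maps $\eta_J$ and $\eps_J$ are isomorphisms on the summand $Q_1 = \1$ of $A_J$. So $\alpha_J := \eps_J\eta_J$ is nonzero, and by Lemma \ref{LEM:algebra}(4)
\begin{equation}\label{EQ:unit}
\Hom^\bullet(\1,A_J) = R \eta_J.
\end{equation}

\section{Step \#4 -- Coherence}\label{sec:4}

Let $J$ be as in Step \#3. For a word $\ux$ in $J$ let $\pi_{\ux}: Q_{\ux} \to A_J$ be the restriction of $\mu_{\ux}$.

\begin{Lemma}\label{LEM:pi}
The map $\pi_{\ux}$ is an isomorphism onto the summand $Q_w$ of $A_J$, where $w$ is the product of $\ux$.
\end{Lemma}
\begin{proof}
The product $\mu_s$ restricts to a map $q_s: Q_sQ_s \to \1$, since $\Hom(\1,Q_s)=0$. The pairing $\eps_s\mu_s$ is nondegenerate, and the summands $\1$ and $Q_s$ are orthogonal for it. So $q_s$ is nonzero, and hence an isomorphism.

Let $\lambda_s: Q_sA_J \to A_J$ be left multiplication. By associativity $\lambda_s(\id \otimes \lambda_s) = q_s \otimes \id$. Since $Q_s$ is invertible, $\lambda_s$ is an isomorphism. Now $\pi_{\ux}$ is $\id \otimes \eta_J$ followed by a composition of such isomorphisms. So it is a split injection, and Lemma \ref{LEM:Qw} identifies its image.
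\end{proof}

If $\ux$ and $\uy$ are words in $J$ with the same product, we get a unique isomorphism $\varphi^J: Q_{\ux} \to Q_{\uy}$ with $\pi_{\uy}\varphi^J = \pi_{\ux}$. The maps $\varphi^J$ are closed under composition. They are closed under tensor products because $A_J$ is associative. If the words lie in $I \subset J$ then $\varphi^I = \varphi^J$, because $A_I \to A_J$ is an algebra map.

A \emph{move} is a map $\id \otimes \varphi^J \otimes \id$ with $|J| \le 2$ which deletes or inserts a pair $(s,s)$, or applies a braid relation.

\begin{Proposition}\label{PROP:coherence}
Any two compositions of moves $Q_{\ux} \to Q_{\uy}$ are equal.
\end{Proposition}
\begin{proof}
First consider braid moves between the reduced words for an element $w$. By a theorem of Tits \cite[Theorem 2.17]{Ro}, every closed loop of braid moves decomposes into loops of two kinds. Those of the first kind undo a move or commute two disjoint moves, and clearly give the identity. Those of the second kind take place within a subword whose letters lie in a finitary $J$ with $|J|=3$. Such a loop is a composition of maps $\varphi^J$, so it also gives the identity. Hence the objects $Q_{\uw}$, for $\uw$ a reduced word for $w$, are canonically identified with one object $Q_w$.

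Define $\kappa_{s,w}: Q_sQ_w \to Q_{sw}$ as follows. If $sw>w$ we concatenate reduced words. If $sw<w$ we write $Q_w = Q_sQ_{sw}$ and apply $q_s \otimes \id$. Applying the maps $\kappa$ from right to left gives an isomorphism $\theta_{\ux}: Q_{\ux} \to Q_x$, where $x$ is the product of $\ux$. It suffices to show that $\theta_{\uy} \circ \sigma = \theta_{\ux}$ for every move $\sigma: Q_{\ux} \to Q_{\uy}$.

By the definition of $\theta$ we may assume that $\sigma$ takes place at the start of the word. So $\ux = \uu\uz$ and $\uy = \uu'\uz$, where $\uu,\uu'$ are words in a finitary $J$ with $|J| \le 2$. After applying $\theta_{\uz}$ we may replace $Q_{\uz}$ by $Q_z$. Write $z = z_Jz'$ with $z_J \in W_J$ and $z'$ minimal in $W_Jz$, so that $Q_z = Q_{z_J}Q_{z'}$. For $s \in J$ and $w \in W_J$ we have $\kappa_{s,wz'} = \kappa_{s,w} \otimes \id$, and $\kappa_{s,w}$ is one of the maps $\varphi^J$. So both sides of the required equation are $\varphi^J \otimes \id_{Q_{z'}}$.
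\end{proof}

Any two words with the same product are related by moves. So we obtain canonical isomorphisms $\varphi_{\uy,\ux}: Q_{\ux} \to Q_{\uy}$. They are closed under composition and tensor products, and they agree with $\varphi^J$ for words in $J$.

\begin{Corollary}\label{COR:Psi}
There is a faithful monoidal functor $\Psi: \M \to \K_Q$ which takes $\ux$ to $A_{\ux}$, and a matrix $(f_{e',e}): \ux \to \uy$ to the map with components $f_{e',e} \cdot \varphi_{\uy(e'),\ux(e)}$.
\end{Corollary}
\begin{proof}
Compatibility with tensor products follows from $\id_{Q_{\ux(e)}} \otimes g = \ux^e(g) \cdot \id$. The rest is clear. Note that $\M$ is defined using only the action of $W$ on $Q$.
\end{proof}

\section{Step \#5 -- The braid morphisms}\label{sec:5}

We identify the summands of $A_J$ with the $Q_w$ using Lemma \ref{LEM:pi}. Then maps between products of the algebras $A_J$ can also be written as matrices. By construction all permitted entries of $\eta_J$, $\mu_J$ and $\mu_{\ux}$ are equal to $1$, and $\eps_J$ has the single entry $\alpha_J$.

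The pairing $\eps_J\mu_J$ has entry $\alpha_J$ on each $Q_wQ_{w^{-1}}$. By the zigzag identity its coevaluation has entry $w(\alpha_J)^{-1}$ there. In particular $\coev_s$ has entries $\alpha_s^{-1}$ and $s(\alpha_s)^{-1}$.

\begin{Lemma}\label{LEM:sign}
We have $s(\alpha_s) = -\alpha_s$.
\end{Lemma}
\begin{proof}
The map $\mu_s \circ \coev_s: \1 \to A_s$ has degree $-2L(s)$, so it vanishes by Lemma \ref{LEM:algebra}(1). Its only entry is $\alpha_s^{-1} + s(\alpha_s)^{-1}$.
\end{proof}

Thus $\Psi$ takes the matrices $\eta_s,\eps_s,\mu_s,\coev_s$ of section \ref{sec:hecke} to the maps in $\K$ with the same names.

Let $\ux$ be a word in $J$ and $\ux^{\mathrm{op}}$ its reverse. Nesting the maps $\coev_{s_i}$ gives a map $\1 \to A_{\ux}A_{\ux^{\mathrm{op}}}$, whose entry at $(e,e^{\mathrm{op}})$ is $\gamma_{\ux}(e)^{-1}$. Using it we define
$$\rho_{\ux}: A_J \longrightarrow A_{\ux}A_{\ux^{\mathrm{op}}}A_J \xrightarrow{\id \otimes \mu_{\ux^{\mathrm{op}}} \otimes \id} A_{\ux}A_JA_J \xrightarrow{\id \otimes \eps_J\mu_J} A_{\ux}.$$
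This is a map in $\K$ of degree $2M_J - 2L(\ux)$. Its entry from $Q_w$ to $e$, where $\ux^e=w$, is
\begin{equation}\label{EQ:rho}
w(\alpha_J)/\gamma_{\ux}(e).
\end{equation}

\begin{Proposition}\label{PROP:braid}
Let $\uw$ be a reduced word for $w_J$. Then $M_J = L(\uw)$, and there is $c_{\uw} \in \k^\times$ such that
$$\mu_{\uw}\rho_{\uw} = c_{\uw} \cdot \id \quad \text{ and } \quad D_{\uw} = c_{\uw} \sum_{w \in W_J} w(\alpha_J)^{-1} w.$$
\end{Proposition}
\begin{proof}
By (\ref{EQ:gamma}) and (\ref{EQ:rho}), the map $\mu_{\uw}\rho_{\uw}$ acts on $Q_w$ by $w(\alpha_J)$ times the coefficient of $w$ in $D_{\uw}$. For $w=w_J$ this is nonzero. On the other hand $\mu_{\uw}\rho_{\uw} \in \End^\bullet(T_J)$ has degree $2M_J - 2L(\uw) \le 0$. By Proposition \ref{PROP:TJ}(4) the degree is zero and the map is a scalar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:main}]
By Proposition \ref{PROP:braid} the $D_s$ satisfy the braid relations up to scalars. Together with Proposition \ref{PROP:forcing} and Lemmas \ref{LEM:Qw} and \ref{LEM:sign}, this shows that we have a realization.

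Let $J = \{s,t\}$ be finitary, with reduced words $\uu,\uu'$ for $w_J$. The coefficient of $w$ in $D_{\uu'}$ is $d_w = c_{\uu'}/w(\alpha_J)$. So by (\ref{EQ:rho})
\begin{equation}\label{EQ:beta}
\Psi(\beta_{st}) = c_{\uu'}^{-1} \, \rho_{\uu'}\mu_{\uu},
\end{equation}
which is a degree zero map in $\K$. Hence $\Psi$ takes every generator of $\HH(R)$ to a morphism of $\K$ of the same degree, once we identify $B_{\ux} = A_{\ux}\la -L(\ux) \ra$. Since the morphism spaces of $\K$ embed in those of $\K_Q$, the functor $\Psi$ restricts to the required faithful functor $\Phi$.
\end{proof}

\section{Step \#6 -- Fullness}\label{sec:6}

The next result is the usual construction of light leaves \cite{Li,EW2}. We include the proof because our realizations and gradings are more general.

\begin{Lemma}\label{LEM:leaves}
For any realization, the module $\Hom^\bullet(B_{\ux},\1)$ in $\HH(R)$ contains a free graded submodule of graded rank $\tau(b_{\ux})$.
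\end{Lemma}
\begin{proof}
Let $\uw$ be a reduced word for $w$. The \emph{top row} of a map $B_{\ux} \to B_{\uw}$ is the row of its matrix indexed by $(1,\dots,1)$. The top row of $\beta_{st}$ has one nonzero entry, equal to $1$. So by composing with maps $\beta$ we can change $\uw$ without changing top rows or degrees.

We construct sets $\mathcal{L}(\ux,w)$ of homogeneous maps $B_{\ux} \to B_{\uw}$ whose top rows are linearly independent over $Q$, such that $\sum_{f \in \mathcal{L}(\ux,w)} v^{\deg f}$ is the coefficient of $H_w$ in $b_{\ux}$. The case $w=1$ then gives the lemma. For the empty word we take the identity map.

Let $\ux = \uy s$ and consider a pair $u<us$ in $W$. Choose the reduced word for $us$ to be $\uu s$. As $f$ runs over $\mathcal{L}(\uy,u)$ and $g$ over $\mathcal{L}(\uy,us)$, put
\begin{align*}
\mathcal{L}(\ux,us) &= \{ f \otimes \id \} \cup \{ (\id \otimes \mu_s)(g \otimes \id) \}, \\
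\mathcal{L}(\ux,u) &= \{ f \otimes \eps_s \} \cup \{ (\id \otimes \eps_s\mu_s)(g \otimes \id) \}.
\end{align*}
The degrees are correct because $H_ub_s = H_{us} + v^{L(s)}H_u$ and $H_{us}b_s = H_u + v^{-L(s)}H_{us}$.

In both sets the top rows are indexed by those $e$ with $\uy^e \in \{u,us\}$. For a map built from $f$, the entries with $\uy^e=us$ vanish, because $B_{\uu}$ does not involve $us$. Its entries with $\uy^e=u$ form a nonzero multiple of the top row of $f$. For a map built from $g$, the entries with $\uy^e=us$ form a nonzero multiple of the top row of $g$. Independence follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:unique}]
By duality every $\Hom^\bullet(B_{\ux},B_{\uy})$ is free of finite rank. This gives (\ref{co:fin}), and setting $v=1$ gives (\ref{co:rank}). The graded rank of $\End^\bullet(B_s)$ is $\tau(b_s^2) = 1+v^{2L(s)}$, so $B_s$ is indecomposable. In characteristic other than $2$, condition (\ref{co:nondeg}) holds by Lemma \ref{LEM:barbell}. So $\K$ is a naive categorification.

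The functor $\Phi$ is injective on $\Hom^\bullet(B_{\ux},\1)$. By Lemma \ref{LEM:leaves} and the Hom formula, in each degree the source has dimension at least that of the target. So $\Phi$ is bijective on these spaces, and by duality on all morphism spaces. It is essentially surjective because the $B_s$ generate $\K$.
\end{proof}

\section{Comparison with bimodules}\label{sec:bimodules}

In this section $L=1$ and $R = \Sym(V)$ with $V=R^2$.

\subsection{Abe's category}

Suppose $W$ acts on $V$ by $s(f) = f - \alpha_s^\vee(f)\alpha_s$, where $\alpha_s \ne 0$, $\alpha_s^\vee \ne 0$ and $\alpha_s^\vee(\alpha_s)=2$. Put
$$\mathrm{BS}(\ux) = R \otimes_{R^{s_1}} R \otimes_{R^{s_2}} \cdots \otimes_{R^{s_n}} R \la n \ra.$$
Over $Q$ this bimodule decomposes into pieces indexed by $W$. Abe's category is generated by the $\mathrm{BS}(\ux)$, and its morphisms are the bimodule maps which respect these decompositions. We use the following results.
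\begin{enumerate}
\item[(A1)] Suppose that, whenever $m_{st}<\infty$, there is a degree zero morphism $\mathrm{BS}(\uu) \to \mathrm{BS}(\uu')$ taking $1 \otimes \dots \otimes 1$ to $1 \otimes \dots \otimes 1$. Then Abe's category has Grothendieck ring $H$, satisfies the Hom formula, and has double leaves bases \cite{A1}.
\item[(A2)] Such a morphism exists if the two-colored quantum binomial coefficients $\genfrac{[}{]}{0pt}{}{m_{st}}{j}$ in $-\alpha_s^\vee(\alpha_t)$ and $-\alpha_t^\vee(\alpha_s)$ vanish for $0<j<m_{st}$ \cite{A2}.
\end{enumerate}
When the hypothesis of (A1) holds we can apply Theorem \ref{THM:unique} to Abe's category. This identifies it with $\HH(R)$.

\begin{Proposition}\label{PROP:abe}
Let $\K$ be a naive categorification with $\partial_s|_V \ne 0$ for all $s$ (this is automatic in characteristic not $2$). Then the hypothesis of (A1) holds with $\alpha_s^\vee = \partial_s|_V$. So the source of $\Phi$ is Abe's category.
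\end{Proposition}
\begin{proof}
Let $J = \{s,t\}$ be finitary and $\ux$ a word of length $n$ in $J$. By Proposition \ref{PROP:forcing}, elements of $R^s$ slide through $B_s$. So there is a bimodule map
$$\mathrm{BS}(\ux) \to \Hom^\bullet(A_J,A_{\ux}), \qquad f_0 \otimes \dots \otimes f_n \mapsto (f_0 \otimes \id \otimes f_1 \otimes \dots \otimes \id \otimes f_n)\rho_{\ux}.$$
Up to the nonzero factors (\ref{EQ:rho}) this is the standard embedding of $\mathrm{BS}(\ux)$ into $\bigoplus_e Q$. So it is injective and respects the decompositions over $Q$.

By duality, Proposition \ref{PROP:TJ}(2) and (\ref{EQ:unit}), the target is free of graded rank $v^{2M_J-2n}(1+v^2)^n$. Since $\rho_{\ux}$ has degree $2M_J-2n$, our map is an isomorphism up to shift. Composition with $\Phi(\beta_{st})$ therefore gives a morphism $\mathrm{BS}(\uu) \to \mathrm{BS}(\uu')$. By (\ref{EQ:beta}) and Proposition \ref{PROP:braid} it takes $\rho_{\uu}$ to a nonzero scalar multiple of $\rho_{\uu'}$.
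\end{proof}

\subsection{The reflection faithful case}

\begin{proof}[Proof of Theorem \ref{THM:soergel}]
Soergel bimodules over $R$ satisfy the hypotheses of Theorem \ref{THM:unique} by \cite{S}. So they form the category $\HH := \HH(R)$. It remains to show that the inclusion $\Hom^\bullet_{\HH}(\1,B_{\ux}) \subset \Hom^\bullet_{\K}(\1,B_{\ux})$ is an equality.

By Remark \ref{REM:faithful} the two modules agree over $Q$. The first is free and the second is torsion free. So it suffices to prove equality after localizing at each height one prime $\p$ of $R$.

Let $R_y$ be the standard bimodule for $y \in W$. For a reflection $t$ with root $\alpha_t$, let $R_{y,ty}$ be the ring of functions on the union of the graphs of $y$ and $ty$. Distinct reflections have non-proportional roots. It follows by induction on the word that, after localizing at $\p$, the bimodule $B_{\ux}$ is a direct sum of bimodules $R_y$ and, if $\p = (\alpha_t)$, bimodules $R_{y,ty}$ (see \cite[Section 6]{S}).

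Among these summands only $\1=R_1$ and $Y = R_{1,t}$ admit nonzero maps to or from $\1$, in either category. The summands $\1$ contribute $R_\p$ in both categories. This settles the case where $\p$ is not generated by a root.

Suppose $\p = (\alpha_t)$. In $\HH$ the localized spaces $\Hom^\bullet(\1,Y)$ and $\Hom^\bullet(Y,\1)$ are generated by maps $\eta$ and $\eps$ with $\eps\eta = \alpha_t$. If equality fails at $\p$, then $\alpha_t^{-1}\eta$ lies in the localization of $\K$. By duality, equality then also fails for $\Hom^\bullet(B_{\ux^{\mathrm{op}}},\1)$, so $\alpha_t^{-1}\eps$ lies there too. Their composition is $\alpha_t^{-1}$, which does not belong to $\End^\bullet_{\K}(\1)_\p = R_\p$. This is a contradiction.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{The Kazhdan--Lusztig basis}

\begin{Corollary}
Let $W$ be a finite Weyl group, $L=1$ and $\k$ of characteristic zero. Let $\K$ be a naive categorification such that $R$ is a polynomial ring generated in degree $2$ on which $W$ acts faithfully. Then $K_0(\K) \cong H$, and the indecomposable objects of $\K$ give the Kazhdan--Lusztig basis up to shift.
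\end{Corollary}
\begin{proof}
Each product $st$ has order $m_{st} \in \{2,3,4,6\}$ on $V=R^2$. This forces $\partial_s(\alpha_t)\partial_t(\alpha_s) = 4\cos^2(\pi/m_{st})$, with both factors zero if $m_{st}=2$. The Coxeter graph is a forest, so we can rescale the roots to obtain the usual Cartan matrix. Hence $V$ is the sum of the reflection representation and a trivial one, and is reflection faithful. Now apply Theorem \ref{THM:soergel} and Soergel's conjecture, which is a theorem for this representation \cite{S,EW1}.
\end{proof}

\subsection{Unequal parameters}

The necessity in Theorem \ref{THM:intro3} follows from Theorem \ref{THM:main} and the next result, which holds over any field. Recall that $m_{st}$ is even or infinite when $L(s) \ne L(t)$.

\begin{Proposition}\label{PROP:nogo}
Suppose a realization exists, and that $L(s)>L(t)$ and $m_{st}=2n<\infty$. Then $n=1$, or $\k$ has characteristic $p>0$ and $n$ is a power of $p$.
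\end{Proposition}
\begin{proof}
The element $\partial_s(\alpha_t)$ has negative degree, so $s(\alpha_t)=\alpha_t$. The element $c = \partial_t(\alpha_s)$ is fixed by $t$. It is fixed by $s$ because its degree is less than $2L(s)$. Put $y = \alpha_s/\alpha_t$ and $g=st$. Then
$$s(y)=-y, \qquad t(y) = c-y, \qquad y_j := g^j(y) = y+jc \ne 0.$$

We have $D_tD_s = \alpha_t^{-2}Z$, where $Z = (1+t)y^{-1}(1-s)$ and $\alpha_t^2$ commutes with $s$ and $t$. Since $D_t(1+t)=0$, the braid relation gives $Z^n(1+t)=0$.

If $z \in Q \rtimes W$ satisfies $tz=z$, then $sz=gz$ and
$$Zz = \left( y^{-1}(1-g) + (c-y)^{-1}(1-g^{-1}) \right) z = Z'z, \quad \text{ where } Z' = (1+g^{-1})y^{-1}(1-g).$$
Since $Zz$ is again fixed by $t$, we get $Z'^n(1+t)=0$. As $Z'$ involves only powers of $g$, this means $Z'^n=0$.

Put $E = y^{-1}(g-g^{-1})$. Then $0 = Z'^n(1+g^{-1}) = \pm(1+g^{-1})E^n$. Now $g$ has even order, and $E^n$ involves only those $g^j$ with $j \equiv n \bmod 2$. So $E^n=0$.

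On the other hand, for all $k \ge 1$ we have
$$E^k = \sum_{i=0}^k (-1)^i \binom{k}{i} \frac{y_{k-2i}}{y_{-i} \, y_{1-i} \cdots y_{k-i}} \, g^{k-2i}.$$
This follows by induction on $k$ from the identity $\binom{k}{i}y_{-i} + \binom{k}{i-1}y_{k+1-i} = \binom{k+1}{i}y$. Take $k=n$. Since $g$ has order $2n$, each $g^{n-2i}$ with $0<i<n$ occurs in only one term. So $\binom{n}{i}=0$ in $\k$ for $0<i<n$, and the result follows.
\end{proof}

For the converse we follow the idea of \cite{AE} and regrade an ordinary Hecke category.

\begin{Proposition}
If $\k$ is algebraically closed and the condition of Theorem \ref{THM:intro3} holds, then there is a naive categorification $\K$ which satisfies the Hom formula and has $K_0(\K) \cong H$.
\end{Proposition}
\begin{proof}
Suppose $s \ne t$ and $m = m_{st}<\infty$. Let $m'$ be the prime-to-$p$ part of $m$ (so $m'=m$ if $p=0$). Choose $q$ so that $q^2$ has order $m'$ and $q^m=-1$, and put $a_{st}=a_{ts}=-(q+q^{-1})$. Then $\prod_{i=0}^{m-1}(1-q^{2i}X) = 1-X^m$. By the $q$-binomial theorem the coefficients in (A2) vanish. Put $a_{st}=0$ if $m_{st}=\infty$, and $a_{ss}=2$. Our hypothesis gives $a_{st}=0$ whenever $L(s) \ne L(t)$.

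Let $V$ have basis $\{\alpha_s,\omega_s\}_{s \in S}$, with $\alpha_s^\vee(\alpha_t)=a_{st}$ and $\alpha_s^\vee(\omega_t)=\delta_{st}$. The vanishing of the quantum numbers $[m_{st}]$ shows that the reflections define an action of $W$. By (A1) and (A2) the category $\HH(\Sym(V))$, with $V$ in degree $2$, is Abe's category.

Now give $\alpha_s$ and $\omega_s$ the degree $2L(s)$. The action of $W$ preserves this grading, so we get a realization on $R=\Sym(V)$ for the parameters $L$. Let $\K=\HH(R)$. Its morphisms between Bott--Samelson objects are the same matrices as before, with new degrees. In the old grading the light leaves of Lemma \ref{LEM:leaves} are a basis, by the Hom formula. They are homogeneous in the new grading, so $\K$ satisfies the Hom formula for $L$.

Fix a reduced word $\uw$ for each $w$. By the double leaves basis, every morphism between Bott--Samelson objects is a sum of morphisms factoring through the $B_{\uw}$. Moreover $\End^\bullet(B_{\uw})$ is spanned over $R$ by the identity, modulo morphisms factoring through shorter words. Taking homogeneous components, the same holds in the new grading. So every indecomposable object is a shifted summand of some $B_{\uw}$, and $B_{\uw}$ has at most one indecomposable summand (counted with multiplicity) which does not come from a shorter word. By induction the classes $[B_{\uw}]$ span $K_0(\K)$.

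If $\sum_i c_i[B_{\ux_i}]=0$ then the Hom formula gives $\tau(\sum_i c_i b_{\ux_i} b_{\uy})=0$ for all words $\uy$. Since $\tau$ is nondegenerate, $\sum_i c_ib_{\ux_i}=0$. So $[B_{\ux}] \mapsto b_{\ux}$ defines a ring homomorphism $K_0(\K) \to H$. It takes a spanning set to a basis, so it is an isomorphism. Finally (\ref{co:nondeg}) holds since $\alpha_s \ne 0$, and $\K$ is a naive categorification by Theorem \ref{THM:unique}.
\end{proof}

This completes the proof of Theorem \ref{THM:intro3}.

\appendix

\section{Spaces of morphisms}

Throughout, $\K$ is a graded monoidal category satisfying condition (\ref{co:fin}) of section \ref{sec:naive}. In each calculation we use duality to move an object across, and then decompose the resulting product, as in the appendix of \cite{C}.

\begin{Lemma}\label{LEM:positive}
Suppose $T$ is indecomposable and the algebra $Q \otimes_R \End^\bullet(T)$ is a product of copies of $Q$. Then $\End^0(T)=\k$ and $\End^d(T)=0$ for $d<0$.
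\end{Lemma}
\begin{proof}
By torsion freeness $\End^\bullet(T)$ is commutative and reduced. Its grading is bounded below, so it has no nonzero elements of negative degree. The algebra $\End^0(T)$ is finite dimensional, local and reduced, so it is a field. It therefore embeds in one factor $Q$. Its image is algebraic over $\k$, so lies in $R$ by normality. The units of $R$ lie in $R^0=\k$.
\end{proof}

\begin{Lemma}\label{LEM:algebra}
Suppose $T$ is self-dual, $\End^0(T)=\k$ and $\End^d(T)=0$ for $d<0$. Suppose $TT \cong \oplus_P T$, where $P \ne 0$ has top degree $M$. Put $A = T\la M \ra$.
\begin{enumerate}
\item $\Hom^d(\1,A)$ is zero for $d<0$, and for $d=0$ it is spanned by one nonzero map $\eta$. The coefficient of $v^M$ in $P$ is $1$.
\item $A$ is a Frobenius algebra with unit $\eta$, a product $\mu$ of degree $0$ and a trace $\eps$ of degree $2M$.
\item If $Y$ is a summand of a shift of $AX$ for some $X$, then $\eta \otimes \id_Y$ is a split injection and $\eps \otimes \id_Y$ is a split surjection.
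\item If $\Hom^\bullet(\1,A)$ has rank one and $\eps\eta \ne 0$, then $\Hom^\bullet(\1,A)=R\eta$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The shifts of $T$ are pairwise non-isomorphic and $TT$ is self-dual, so $P(v)=P(v^{-1})$. Let $h$ be the Hilbert series of $\Hom^\bullet(\1,T)$. Then $\End^\bullet(T) \cong \Hom^\bullet(\1,TT)$ has Hilbert series $Ph$, whose lowest term is $1$. This proves (1). By duality $\Hom^d(A,\1)=0$ for $d<2M$.

For $r \ge 1$ the object $A^{\otimes r}$ is a sum of shifts $A\la j \ra$ with $j \ge 0$, and $j=0$ occurs once. So $\Hom^0(A^{\otimes r},A)$ is one-dimensional. The evaluation map $AA \to \1$ has degree $2M$, so it vanishes on the summands with $j>0$. It therefore equals $\eps\mu$, where $\mu: AA \to A$ has degree $0$ and $\eps: A \to \1$ has degree $2M$.

The map $\eps\mu(\eta \otimes \id)$ is the mate of $\eta$, so it is nonzero. Hence $\mu(\eta \otimes \id)$ is a nonzero scalar, and we rescale $\mu$ and $\eps$ to make it the identity. The map $\mu(\id \otimes \eta)$ is also a scalar. Composing with $\eta$ shows that it is the identity. The maps $\mu(\mu \otimes \id)$ and $\mu(\id \otimes \mu)$ lie in a one-dimensional space, and both give $\eta$ when composed with $\eta^{\otimes 3}$. So they are equal. This proves (2).

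Let $\delta: A \to AA$ be the coproduct, which has degree $-2M$. For $Y=AX$ the maps in (3) are split by $\mu \otimes \id$ and $\delta \otimes \id$. They are natural in $Y$, so they also split for summands.

For (4) write $\Hom^\bullet(\1,A) = I\eta$ with $R \subset I \subset Q$. Since $\mu(f\eta \otimes f'\eta) = ff'\eta$, the module $I$ is a ring. Since $I \cdot \eps\eta \subset R$, it is finitely generated over $R$. By normality $I=R$.
\end{proof}

\begin{Lemma}\label{LEM:maps}
Let $T$ and $T'$ be as in Lemma \ref{LEM:algebra}, with associated algebras $A$ and $A'$. Suppose $TT'$ is a nonzero sum of shifts of $T'$. Then there is a unique degree zero map $\iota: A \to A'$ with $\iota\eta=\eta'$, and it is an algebra homomorphism.
\end{Lemma}
\begin{proof}
Write $TT' \cong \oplus_{P'} T'$. Decomposing $TTT'$ in two ways gives $PP'=P'^2$, so $P'=P$. Hence $\Hom^\bullet(T^{\otimes r},T') \cong \Hom^\bullet(\1,T^{\otimes r}T')$ has Hilbert series $P^r$ times that of $\Hom^\bullet(\1,T')$. By Lemma \ref{LEM:algebra}(1) it follows that $\Hom^0(A^{\otimes r},A')$ is one-dimensional.

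By Lemma \ref{LEM:algebra}(3) the map $\eta \otimes \id_{A'}$ has a retraction $a: AA' \to A'$. Then $\iota = a(\id \otimes \eta')$ satisfies $\iota\eta=\eta'$. Uniqueness follows from the case $r=1$. The maps $\iota\mu$ and $\mu'(\iota \otimes \iota)$ both give $\eta'$ when composed with $\eta \otimes \eta$, so they are equal by the case $r=2$.
\end{proof}

\begin{Lemma}\label{LEM:barbell}
In Lemma \ref{LEM:algebra} suppose that $P = v^M+v^{-M}$ with $M>0$, and that $\k$ has characteristic not $2$. Then $\eps\eta \ne 0$.
\end{Lemma}
\begin{proof}
Suppose $\eps\eta=0$. We have $\mu\delta=0$, since this map has negative degree. So the map $(\eta \otimes \id,\delta): A \oplus A\la 2M \ra \to AA$ has left inverse $(\mu,\eps \otimes \id)$. Its source and target are isomorphic, so by Krull--Schmidt it is an isomorphism. Thus
$$\id_{AA} = (\eta \otimes \id)\mu + \delta(\eps \otimes \id).$$
Compose with $\id \otimes \eps$ on the left and $\id \otimes \eta$ on the right. This gives $0 = \id \otimes \eps\eta = 2\eta\eps$, so $\eta\eps=0$. But then $\eps(\id \otimes \eps) = \eps\mu(\id \otimes \eta\eps)=0$. This is impossible, because $\eps \ne 0$ and $\id \otimes \eps$ is a split surjection.
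\end{proof}

\begin{thebibliography}{ESW}

\bibitem[A1]{A1}
N. Abe, A bimodule description of the Hecke category, \textit{Compositio Math.} \textbf{157} (2021), 2133--2159.

\bibitem[A2]{A2}
N. Abe, A homomorphism between Bott--Samelson bimodules, \textit{Nagoya Math. J.} \textbf{256} (2024), 761--784.

\bibitem[AE]{AE}
J. Antor and B. Elias, Gradings on the Hecke category, and categorification with unequal parameters; \textsf{arXiv:2512.23827}

\bibitem[BR]{BR}
R. Bezrukavnikov and S. Riche, Hecke action on the principal block of a semisimple algebraic group, \textit{Compositio Math.} \textbf{158} (2022), 953--1019.

\bibitem[C]{C}
S. Cautis, Rigidity in higher representation theory, preprint (2014).

\bibitem[Ci]{Ci}
J. Ciappara, Hecke category actions via Smith--Treumann theory, \textit{Compositio Math.} \textbf{159} (2023).

\bibitem[E]{E}
B. Elias, Folding with Soergel bimodules, in \textit{Categorification and higher representation theory}, Contemp. Math. \textbf{683}, Amer. Math. Soc. (2017).

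\bibitem[EK]{EK}
B. Elias and M. Khovanov, Diagrammatics for Soergel categories, \textit{Int. J. Math. Math. Sci.} (2010), Art. ID 978635.

\bibitem[ESW]{ESW}
B. Elias, N. Snyder and G. Williamson, On cubes of Frobenius extensions, in \textit{Representation theory: current trends and perspectives}, Eur. Math. Soc. (2017), 171--186.

\bibitem[EW1]{EW1}
B. Elias and G. Williamson, The Hodge theory of Soergel bimodules, \textit{Ann. of Math.} \textbf{180} (2014), 1089--1136.

\bibitem[EW2]{EW2}
B. Elias and G. Williamson, Soergel calculus, \textit{Represent. Theory} \textbf{20} (2016), 295--374.

\bibitem[EW3]{EW3}
B. Elias and G. Williamson, Localized calculus for the Hecke category, \textit{Ann. Math. Blaise Pascal} \textbf{30} (2023), 1--73.

\bibitem[Li]{Li}
N. Libedinsky, Sur la cat\'egorie des bimodules de Soergel, \textit{J. Algebra} \textbf{320} (2008), 2675--2694.

\bibitem[Lu]{Lu}
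G. Lusztig, \textit{Hecke algebras with unequal parameters}, CRM Monograph Series \textbf{18}, Amer. Math. Soc. (2003).

\bibitem[RW]{RW}
S. Riche and G. Williamson, Tilting modules and the $p$-canonical basis, \textit{Ast\'erisque} \textbf{397} (2018).

\bibitem[Ro]{Ro}
M. Ronan, \textit{Lectures on buildings}, Perspectives in Mathematics \textbf{7}, Academic Press (1989).

\bibitem[S]{S}
W. Soergel, Kazhdan-Lusztig-Polynome und unzerlegbare Bimoduln \"uber Polynomringen, \textit{J. Inst. Math. Jussieu} \textbf{6} (2007), 501--525.

\end{thebibliography}
\end{document}
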